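\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bn}{\bm{\nu}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\nG}{\nabla_\Gamma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Difference estimates in a moving thin domain]{Optimal difference estimates for the parabolic $p$-Laplace equation in a moving thin domain}
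\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mass-conserving parabolic $p$-Laplace equation in a domain of thickness $\ep$ around a closed moving hypersurface. For $p>2$, Miura identified the thin-film limit in the sense of weak convergence of averages. We prove strong convergence of the solution and its gradient, with rates, for all $1<p<\infty$, assuming regularity of the data only. For $p\le2$ the error is $O(\ep)$. For $p>2$ and nonnegative data, the $L^1$-error is $O(\ep^{p/(2p-2)})$ uniformly in time. Both rates are optimal. For $p>2$ and data of arbitrary sign we obtain $O(\ep^{1/(p-1)})$, and we show that the rate for nonnegative data fails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings and main results}
Let $\Gamma_t$, $0\le t\le T$, be a smooth family of closed connected hypersurfaces in $\mathbb{R}^n$, $n\ge2$, with outer unit normal $\bn$, normal velocity $V$, and mean curvature $H=-\dv_\Gamma\bn$. Given smooth functions $g_0<g_1$ on the closure of $S_T=\bigcup_{0<t<T}\Gamma_t\times\{t\}$, put $g=g_1-g_0$, $g_z=g_0+zg$, and
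\[
\Omega_t^\ep=\{y+\ep g_z(y,t)\bn(y,t)\mid y\in\Gamma_t,\ 0<z<1\},\qquad Q_T^\ep=\textstyle\bigcup_{0<t<T}\Omega_t^\ep\times\{t\}.
\]
Write $\bn^\ep$ and $V^\ep$ for the outer unit normal and the normal velocity of $\partial\Omega_t^\ep$. For $1<p<\infty$ and $a(\xi)=|\xi|^{p-2}\xi$, the thin-domain problem is
\begin{equation}\label{thin}
\left\{\begin{aligned}
&\partial_tu^\ep-\dv a(\nabla u^\ep)=f^\ep\ \text{ in }Q_T^\ep,\qquad u^\ep|_{t=0}=u_0^\ep,\\
&a(\nabla u^\ep)\cdot\bn^\ep+V^\ep u^\ep=0\ \text{ on }\partial\Omega_t^\ep.
\end{aligned}\right.
\end{equation}
For $p>2$, Miura \cite[Theorem 1.1]{M26} proved that the averages of $u^\ep$ and of its derivative in the direction $\bn$ converge weakly to the solution $(v,\zeta)$ of
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\partial^\circ(gv)-gVHv-\dv_\Gamma\bigl(g|\bb|^{p-2}\nG v\bigr)=gf\ \text{ on }S_T,\qquad v|_{t=0}=v_0,\\
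&\bb=\nG v+\zeta\bn,\qquad a(\bb)\cdot\bn+Vv=0.
\end{aligned}\right.
\end{equation}
Here $\partial^\circ$ is the time derivative along $V\bn$. The proof uses compactness, and \cite{M26} leaves the estimate of the difference between $u^\ep$ and $v$ for later study. Our aim is to find the size of this difference, also in the singular range $p<2$.

We denote by $\bar\eta$ the extension of a function $\eta$ on $\Gamma_t$ that is constant along normals, and we set
\[
\av{\phi}(y,t)=\int_0^1\phi(y+\ep g_z\bn,t)\,dz.
\]
The norms $\|\cdot\|_r$ on $\Omega_t^\ep$ and $\|\cdot\|_{r,Q}$ on $Q_T^\ep$ are the $L^r$-norms for the \emph{normalized} measures $\ep^{-1}dx$ and $\ep^{-1}dx\,dt$. Let $p'=p/(p-1)$ and $F(\xi)=|\xi|^{(p-2)/2}\xi$. The errors of the solution and of the data are
\begin{gather*}
E_1=\sup_t\|u^\ep-\bar v\|_1,\qquad E_2=\sup_t\|u^\ep-\bar v\|_2+\|F(\nabla u^\ep)-F(\bar\bb)\|_{2,Q},\\
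I_r=\|\av{u_0^\ep}-v_0\|_{L^r(\Gamma_0)}+\|\av{f^\ep}-f\|_{L^r(S_T)},\qquad r=1,2.
\end{gather*}
Under the assumptions below, using the weighted average of \cite{M26} changes $I_r$ only by $O(\ep)$. For $p\ge2$, $E_2^2$ controls $\|\nabla u^\ep-\bar\bb\|_{p,Q}^p$. In the first two theorems $0<\ep\le\ep_0$, and $\ep_0$ and $c$ depend only on $p$, $K$, $T$, and the geometry.

\begin{theorem}\label{T1}
Let $1<p\le2$. Suppose that $|v_0|,|\nG v_0|,|f|\le K$ and
\begin{equation}\label{H1}
|u_0^\ep|,\ |\nabla u_0^\ep|,\ |f^\ep|\le K.
\end{equation}
Then \eqref{thin} and \eqref{lim} have unique bounded weak solutions, and $E_2\le c(\ep+I_2)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $p>2$, $v_0\in L^2(\Gamma_0)$, $f\in L^2(S_T)$, and
\begin{equation}\label{H2}
\|u_0^\ep\|_p+\|\nabla u_0^\ep\|_p+\|f^\ep\|_{p,Q}\le K.
\end{equation}
\begin{itemize}
\item[(a)] If $u_0^\ep\ge0$ and $f^\ep\ge0$, then $E_1\le c(\ep^{p'/2}+I_1)$.
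\item[(b)] For data of any sign, $E_1\le c(\ep^{1/(p-1)}+I_1)$ and $E_2^2\le c(\ep^{p'}+I_2^2+E_1)$.
\item[(c)] If $v_0\ge k>0$ and $f\ge0$, then $E_2\le c_k(\ep^{p'/2}+I_2)$, where $c_k$ depends also on $k$.
\end{itemize}
\end{theorem}

Part (a) allows $v$ to vanish on open sets. The next theorem shows that the rates $\ep$ and $\ep^{p'/2}$ are optimal and that (a) needs a sign condition.

\begin{theorem}\label{T3}\leavevmode
\begin{itemize}
\item[(a)] Let $p>1$. If $Vv\not\equiv0$ and $E_2\to0$ as $\ep\to0$, then $\liminf_{\ep\to0}E_1/\ep>0$.
\item[(b)] Let $p>2$, $\Gamma_t=\Gamma_0$, $g_0=t$, and $g_1=1+t$. For every positive function $\rho(\ep)=o(\ep^{p'/2})$ there are $v_0\in C^1(\Gamma_0)$ and $f\in C(\Gamma_0)$, both at least $1/2$, such that $\limsup_{\ep\to0}E_1/\rho(\ep)=\infty$ for $u_0^\ep=\bar v_0$ and $f^\ep=\bar f$.
\item[(c)] Let $p>2$, let $\Gamma_t\subset\mathbb{R}^2$ be the circle of radius $1+t$ about the origin, and let $g_0=0$, $g_1=1$. Along a sequence $\ep\to0$ there are smooth data, satisfying \eqref{H1} with a fixed $K$ and $I_1=0$, for which
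\[
E_1\ge c^{-1}\ep^{(p-1)/(2p-3)}|\log\ep|^{-2}.
\]
\end{itemize}
\end{theorem}

For $p>2$ we have $\frac1{p-1}<\frac{p-1}{2p-3}<\frac{p'}2$. We do not determine the best exponent for sign-changing data.

\subsection{Interpretation of the exponent}
The following heuristic explains the change at $p=2$. The faces of the film may move relative to $\Gamma_t$ with speed $\ep$. The boundary condition then forces a normal derivative of size $m=\ep^{1/(p-1)}$. If $p>2$, this creates a diffusivity $m^{p-2}$ even where that of \eqref{lim} vanishes. In unit time it removes ripples of wavelength $m^{(p-2)/2}$ and slope $m$, and their height is $m^{p/2}=\ep^{p'/2}$.

\subsection{Literature overview}
For fixed thin domains we refer to Hale and Raugel \cite{HR}, to \cite{ANP} for the $p$-Laplacian, and to \cite{MGL} for difference estimates for a semilinear equation in a curved domain. For moving thin domains, Miura proved difference estimates for the heat equation in \cite{M17,M23}, so the rate in Theorem \ref{T1} is new only for $p<2$. For $p>2$, existence and uniqueness for \eqref{thin} are shown in \cite{M25}, together with an $L^2$ time derivative for better data. Those for \eqref{lim} are \cite[Theorem 1.2]{M26}. We know of no earlier rate for \eqref{thin} with $p\ne2$, and of no thin-film limit of \eqref{thin} with $p<2$.

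Several of our tools come from other work. The $H^1$-regularity of the flux $a(\nabla u)$ under homogeneous boundary conditions is due to Cianchi and Maz'ya \cite{CM1,CM2}. An energy density that incorporates the boundary condition is a familiar device in gradient estimates for conormal problems; see \cite{Li}. The $L^1$-method of Lemma \ref{contr} is that of \cite{CNO,M25,M26}, and \eqref{A2} is a pointwise form of the combined weak formulation in \cite{M26}. The functional in Section \ref{SSnonneg} is modelled on the general relative entropy of \cite{MMP}.

\subsection{Organization of the paper}
Section \ref{Sout} describes the method and Section \ref{Spre} collects basic facts. Section \ref{Sreg} contains estimates for \eqref{thin} that are uniform in $\ep$, and Section \ref{Save} applies them to the average. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{Sdiff}, and Theorem \ref{T3} in Section \ref{Sopt}. Section \ref{Scon} lists what remains open.

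\section{Outline of proof}\label{Sout}
An asymptotic expansion of $u^\ep$ would require derivatives of $\zeta$, which are hard to control where $\bb=0$. We show instead that $v^\ep=\av{u^\ep}$ almost solves \eqref{lim}.

The first step is a uniform bound for $a(\nabla u^\ep)$ in $L^2_tH^1_x$. It holds because the total flux is tangent to the boundary and the curvatures of the two faces cancel up to $O(\ep)$. For $p<2$ the boundary condition is not controlled by the diffusion, so we truncate it and show afterwards that the truncation is inactive. The bound makes the flux nearly constant across the film. As a result, $v^\ep$ solves \eqref{lim} up to an energy defect $\cR$ of size $\ep^{\min\{2,p'\}}$.

The second step is stability of \eqref{lim}. For $p\le2$ an $L^2$-estimate suffices. For $p>2$ that estimate does not close where $v$ is small. We therefore use the $L^1$-norm, smoothed at a width $\gamma$. A constant width gives the rate $\ep^{1/(p-1)}$. The optimal rate comes from $\gamma=\ep^{p'/2}v^\vartheta$ with a small $\vartheta>0$, and this choice requires a weighted version of the first step.

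\section{Preliminaries}\label{Spre}
We write $\lesssim$ and $\simeq$ for inequalities with constants as in Theorems \ref{T1} and \ref{T2}, and $\delta$ for an arbitrary positive number. Without a subscript, $\int$ and $\iint$ are integrals over $\Omega_t^\ep$ and $Q_T^\ep$ for the normalized measures. We often omit bars.

\subsection{Moving thin domain}
Let $d$ be the signed distance from $\Gamma_t$, and let $\bP=\mathbf{I}-\bn\otimes\bn$ and $\mathbf{W}=-\nG\bn$. Move the point $y+\ep g_z\bn$ by keeping $z$ fixed and giving $y$ the velocity $V\bn$. Denote the resulting velocity by $\bv$ and put $\partial^\bullet=\partial_t+\bv\cdot\nabla$. (A tangential velocity, as allowed in \cite{M26}, changes neither problem.) By \cite[Lemma 3.12 and its proof]{M26}, $\bv=V\bn+d\bv_1+\ep\bv_2$ with smooth fields $\bv_i$ on $\overline{S_T}$, and
\[
\dv\bv=\sigma+O(\ep),\qquad \sigma:=g^{-1}\partial^\circ g-VH.
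\]
In particular $\bv$, $\nabla\bv$, and $\partial^\bullet\bv$ are uniformly bounded. We fix a constant $\tau\ge1+|\sigma|+|\dv\bv|$. The transport formulas are
\[
\frac d{dt}\int\phi=\int(\partial^\bullet\phi+\phi\dv\bv),\qquad \frac d{dt}\int_{\Gamma_t}g\eta=\int_{\Gamma_t}g(\partial^\circ\eta+\sigma\eta).
\]
Moreover $\int\phi=\int_{\Gamma_t}g\av{J\phi}$ with $J=\det(\mathbf{I}-d\mathbf{W})=1+O(\ep)$. If $\osc$ denotes the oscillation in $z$, the chain rule gives
\begin{equation}\label{ave}
\partial^\circ\av\phi=\av{\partial^\bullet\phi},\qquad |\nG\av\phi-\bP\av{\nabla\phi}|+\osc\phi\lesssim\ep\av{|\nabla\phi|}.
\end{equation}
The pullback of $\phi$ to $\Gamma_0\times(0,1)$ has gradient bounded by $c|\nabla\phi|$. Hence the Sobolev, Gagliardo--Nirenberg, and Ehrling inequalities hold in the normalized norms, uniformly in $\ep$ and $t$.

\begin{lemma}\label{reilly}
If $Y,Z\in H^1(\Omega_t^\ep)^n$ are tangent to $\partial\Omega_t^\ep$, then
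\[
\Bigl|\int\dv Y\dv Z-\int\tr(\nabla Y\nabla Z)\Bigr|\lesssim\int\bigl(|Y||Z|+|\nabla Y||Z|+|Y||\nabla Z|\bigr).
\]
\end{lemma}

\begin{proof}
By the polarized form of \cite[Theorem 3.1.1.1]{Gr}, the difference on the left equals $\ep^{-1}\int_{\partial\Omega_t^\ep}Z\cdot(Y\cdot\nabla)\bn^\ep$. The two faces are the zero sets of $d-\ep\bar g_i$, so on both of them
\[
Z\cdot(Y\cdot\nabla)\bn^\ep=(Z\cdot\nabla^2d\,Y)\,\bar\bn\cdot\bn^\ep+O(\ep|Y||Z|).
\]
Apply the divergence theorem to the first term. For the second, use $\int_{\partial\Omega_t^\ep}|\phi|\lesssim\int(|\phi|+\ep|\nabla\phi|)$, which follows from \eqref{ave}.
\end{proof}

\subsection{Vector inequalities}
For $\xi,\eta\in\mathbb{R}^n$ and $s\ge0$, set
\begin{gather*}
D(\xi,\eta)=(a(\xi)-a(\eta))\cdot(\xi-\eta),\\
\varphi_\xi(s)=(|\xi|+s)^{p-2}s^2,\qquad \psi_\xi(s)=(|\xi|^{p-1}+s)^{p'-2}s^2.
\end{gather*}
The functions $\varphi_\xi$ and $\psi_\xi$ are increasing and doubling, uniformly in $\xi$. We use the standard facts (see \cite{DE})
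\begin{gather}
\begin{aligned}
D(\xi,\eta)&\simeq|F(\xi)-F(\eta)|^2\simeq|a(\xi)-a(\eta)||\xi-\eta|\\
&\simeq\varphi_\xi(|\xi-\eta|)\simeq\psi_\xi(|a(\xi)-a(\eta)|),
\end{aligned}\label{equiv}\\
rs\le\delta\varphi_\xi(r)+c_\delta\psi_\xi(s),\qquad rs\le c_\delta\varphi_\xi(r)+\delta\psi_\xi(s).\label{young}
\end{gather}

For $\xi\perp\bn$ and $s\in\mathbb{R}$, strict monotonicity and coercivity give a unique vector $\bB(\xi,s)=\xi+\zeta\bn$ with $a(\bB)\cdot\bn=-s$. Put $A(\xi,s)=\bP a(\bB)=|\bB|^{p-2}\xi$, so that $A(0,s)=0$. If $(\xi,s)\ne0$, then $|\bB|$ is determined by
\begin{equation}\label{A1}
|\xi|^2|\bB|^{-2}+s^2|\bB|^{2-2p}=1.
\end{equation}
Thus $|\bB|$ increases with $|\xi|$ and $|s|$, and $|s|^{1/(p-1)}\le|\bB|\lesssim|\xi|+|s|^{1/(p-1)}$. For $\bB_i=\bB(\xi_i,s_i)$, the definitions give
\begin{equation}\label{A2}
(A(\xi_1,s_1)-A(\xi_2,s_2))\cdot(\xi_1-\xi_2)=D(\bB_1,\bB_2)+(s_1-s_2)(\bB_1-\bB_2)\cdot\bn.
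\end{equation}
So $A$ is monotone in $\xi$. Taking $\xi_1=\xi_2$ and using \eqref{equiv}, we also get
\begin{equation}\label{A3}
|A(\xi,s_1)-A(\xi,s_2)|\lesssim|s_1-s_2|.
\end{equation}

\subsection{Weak solutions}
Problem \eqref{lim} reads
\begin{equation}\label{lim2}
\partial^\circ v+\sigma v=g^{-1}\dv_\Gamma\bigl(gA(\nG v,Vv)\bigr)+f,\qquad \bb=\bB(\nG v,Vv).
\end{equation}
Problem \eqref{thin} is the case $\beta(s)=s$ of
\begin{equation}\label{thin2}
\partial^\bullet u+u\dv\bv=\dv Y+f^\ep,\qquad Y=a(\nabla u)+\beta(u)\bv,\qquad Y\cdot\bn^\ep=0\ \text{ on }\partial\Omega_t^\ep.
\end{equation}
For $p>2$ we always take $\beta(s)=s$. For $p\le2$ we fix a smooth bounded $1$-Lipschitz function $\beta$ with $\beta(s)=s$ for $|s|\le M:=(K+2)\exp(\tau T)$.

As in \cite{M26}, a weak solution belongs to $L^p_tW^{1,p}$, has its material derivative in $L^{p'}_t(W^{1,p})^*$ in the sense of \cite{ACDE}, takes the initial value, and satisfies the equation against test functions in $L^p_tW^{1,p}$. For $p\le2$ we also require it to be bounded. Pulling back and mollifying in time justifies the chain rule for $C^2$ functions of one or two weak solutions with bounded second derivatives; compare \cite[Lemma 2.7]{M25}.

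\begin{lemma}\label{contr}
Weak solutions $v_1,v_2$ of \eqref{lim2} with sources $f_1,f_2\in L^2(S_T)$ satisfy
\[
\int_{\Gamma_t}g(v_1-v_2)_+\le\int_{\Gamma_0}g(v_1-v_2)_++\iint_{S_T}g(f_1-f_2)_+.
\]
The analogous inequality holds for \eqref{thin} and \eqref{thin2}. In particular, weak solutions are unique. If $v_0\ge k\ge0$ and $f\ge0$, then $v\ge k\exp(-\tau t)$.
\end{lemma}

\begin{proof}
Let $w=v_1-v_2$. Test with $\Lambda_\gamma'(w)$, where $\Lambda_\gamma$ is a smooth convex approximation of $s_+$ with $\Lambda_\gamma''\le c\gamma^{-1}\mathbf{1}_{(0,\gamma)}$. By monotonicity and \eqref{A3}, the flux term is at least $-c\iint_{\{0<w<\gamma\}}|\nG w|$, which tends to $0$ with $\gamma$. The zeroth order term $\sigma(\Lambda_\gamma(w)-w\Lambda_\gamma'(w))$ tends to $0$ as well. The proof in the thin domain is identical. Finally, $k\exp(-\tau t)$ solves \eqref{lim2} with a nonpositive source.
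\end{proof}

\section{Uniform estimates for the thin-domain problem}\label{Sreg}
In Sections \ref{Sreg}--\ref{Sdiff} we assume \eqref{H1} if $p\le2$ and \eqref{H2} if $p>2$. Set
\[
X=a(\nabla u),\qquad \lambda=1+|\nabla u|,\qquad G=|\nabla X|+|X|+|\nabla u|+|u|.
\]

\begin{proposition}\label{reg}
Problem \eqref{thin2} with $u(0)=u_0^\ep$ has a weak solution such that
\begin{equation}\label{reg0}
\sup_t\|\nabla u\|_2+\|\partial^\bullet u\|_{2,Q}+\|G\|_{2,Q}\le c.
\end{equation}
If $p\le2$, then for all $k\ge0$ and $h\ge K$,
\begin{gather}
\sup_t\int\lambda^k+\iint\lambda^k|\nabla X|^2\le c_k,\label{reg1}\\
|u|\le\bigl(h+c\,m(h)^{1/(n+2)}\bigr)\exp(\tau t),\qquad m(h):=\iint\mathbf{1}_{\{|u|>h\exp(\tau t)\}}.\label{reg2}
\end{gather}
If $p>2$ and $u_0^\ep,f^\ep\ge0$, then $u\ge0$, and for some $\theta\in(0,1)$ independent of $\ep$,
\begin{equation}\label{reg3}
\iint t\,(u+\ep)^{-\theta}G^2\le c.
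\end{equation}
\end{proposition}

\subsection{Regularized problem}
For $0<\mu<1$ define
\[
a_\mu(\xi)=\kappa(|\xi|)\xi=\nabla W(\xi),\qquad \kappa(s)=\Bigl(\frac{\mu+s^2}{1+\mu s^2}\Bigr)^{(p-2)/2},\qquad W(0)=0.
\]
The number $\kappa(s)$ lies between $1$ and $s^{p-2}$, and $s\kappa'/\kappa$ lies between $0$ and $p-2$. The following facts are therefore uniform in $\mu$. The eigenvalues of $\nabla a_\mu$ are comparable to $\kappa$, the function $W$ and its convex conjugate $W^*$ are doubling, and
\[
W(\xi)\simeq\kappa|\xi|^2\simeq W^*(a_\mu(\xi)),\qquad |\nabla W^*(\eta)||\eta|\simeq W^*(\eta)\lesssim|\eta|^2+|\eta|^{p'}.
\]

Until Step 4 below, $u$ solves \eqref{thin2} with $a_\mu$ in place of $a$, and $X=a_\mu(\nabla u)$. For fixed $\mu$, the map $a_\mu$ is smooth, Lipschitz, and strongly monotone. The Galerkin method, with the test functions $u$ and $\partial^\bullet u$, gives a solution with $\partial^\bullet u\in L^2$ and $u\in L^\infty_tH^1$. Elliptic regularity at each time gives $u\in L^2_tH^2$, and hence $u\in C_tH^1$. Testing with $u_-$ shows that nonnegative data give $u\ge0$.

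Let $\Pi(u)=C_0$ if $p\le2$ and $\Pi(u)=C_0(|u|^{p'}+u^2)$ if $p>2$. Define
\[
e=W(\nabla u)+\beta(u)\bv\cdot\nabla u+\Pi(u).
\]
Its derivative with respect to $\nabla u$ is $Y$. For a large constant $C_0$, Young's inequality gives
\begin{equation}\label{e}
\begin{gathered}
e\simeq W(\nabla u)+\Pi(u)\simeq W^*(Y)+\Pi(u),\\
(|Y|+|\beta(u)|)|\nabla u|\lesssim e,\qquad Y\cdot\nabla u\ge c^{-1}e-c\,\Pi(u).
\end{gathered}
\end{equation}
The Jacobian matrix of $X$ is $\mathbf{S}\nabla^2u$, where $\mathbf{S}=\nabla a_\mu(\nabla u)$ is symmetric and positive definite. Hence $\tr(\nabla X\nabla X)=|\mathbf{S}^{1/2}\nabla^2u\,\mathbf{S}^{1/2}|^2\simeq|\nabla X|^2$, and
\begin{equation}\label{trace}
\tr(\nabla Y\nabla Y)\ge c^{-1}|\nabla Y|^2-c(|\nabla u|^2+u^2).
\end{equation}
If $p\le2$, then $\kappa\ge\lambda^{p-2}$ and
\begin{equation}\label{sing}
\lambda^p\lesssim e\lesssim\lambda^2,\qquad |Y|\lesssim\min\{1,\kappa\}\lambda,\qquad \lambda|Y|\lesssim e,\qquad |Y|^2\lesssim\kappa e.
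\end{equation}
In this case $\nabla e=\nabla^2u\,Y+O(\lambda^2)$ and $\kappa|\nabla^2u|\lesssim|\nabla Y|+\lambda$, so
\begin{equation}\label{grade}
|\nabla^2u||Y|^2+|\nabla e||Y|\lesssim e(|\nabla Y|+\lambda).
\end{equation}

\begin{lemma}\label{bdd}
If $p\le2$, then \eqref{reg2} holds. In particular $|u|\le c$.
\end{lemma}

\begin{proof}
Let $u_h=(\pm u-h\exp(\tau t))_+$ and test with $\pm u_h$. By the choice of $\tau$, the inequality $Y\cdot\nabla u\ge c^{-1}|\nabla u|^p-c$, and Gronwall's lemma,
\[
\sup_t\int u_h^2+\iint(|\nabla u_h|^p+u_h^p)\lesssim m(h).
\]
The Gagliardo--Nirenberg inequality gives $\iint u_h^{p(n+2)/n}\lesssim m(h)^{1+p/n}$. Thus $(h'-h)^{p(n+2)/n}m(h')\lesssim m(h)^{1+p/n}$ for $h'>h\ge K$. Stampacchia's iteration yields $m(h+c\,m(h)^{1/(n+2)})=0$.
\end{proof}

\begin{lemma}\label{interp}
Let $p>2$, $u\ge0$, and $U=u+\ep$. Uniformly in $\theta\in[0,1]$,
\[
\int U^{-2-\theta}e^2\lesssim\int U^{-\theta}\bigl(|\nabla Y|^2+\Pi'(u)^2\bigr).
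\]
\end{lemma}

\begin{proof}
Let $S=\min\{W^*(Y),L\}$ with $L>0$. The field $SY$ is tangent to the boundary and $|\dv(SY)|\lesssim S|\nabla Y|$. By \eqref{e} and integration by parts,
\[
\int U^{-2-\theta}S\bigl(c^{-1}S-c\,\Pi(u)\bigr)\le\int U^{-2-\theta}S\,Y\cdot\nabla u\lesssim\int U^{-1-\theta}S|\nabla Y|.
\]
Apply Young's inequality and let $L\to\infty$. Then use $e\lesssim W^*(Y)+\Pi(u)$ and $\Pi(u)/U\le\Pi'(u)$.
\end{proof}

\subsection{A weighted energy inequality}
We use three functions $\Phi(u,e)$ and write $\omega=\partial\Phi/\partial e$:
\begin{itemize}
\item[(A)] $p>2$ and $\Phi=e$;
\item[(B)] $p\le2$ and $\Phi=\int_0^e(s/(1+s/L))^k\,ds$, where $k\ge0$ and $L\ge1$;
\item[(C)] $p>2$, $u\ge0$, and $\Phi=U^{-\theta}e$, where $0<\theta\le1$.
\end{itemize}
Each is convex and increasing in $e$. Also $\Phi\le\omega e$, and $\omega$ is bounded for fixed $L$ and $\ep$. In case (B) we have $0\le e\omega'\le k\omega$. So \eqref{grade} and \eqref{e} give
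\begin{equation}\label{gradom}
|\nabla\omega||Y|\lesssim\omega(|\nabla Y|+\lambda)\ \text{ in (B)},\qquad |\nabla\omega||Y|+|\Phi_u|\lesssim\theta\omega e/U\ \text{ in (C)}.
\end{equation}
Together with Lemma \ref{interp}, this shows that $\omega Y\in L^2_tH^1$ and $\Phi_u\in L^2(Q_T^\ep)$. Constants may now depend on $k$, but not on $\mu$ or $L$. In \eqref{gradom} and the next lemma they are also independent of $\theta$.

\begin{lemma}\label{main}
Let $N=|Y|+|\nabla u|+|u|+|\Pi'(u)|+|f^\ep|$. Then
\begin{multline*}
\frac d{dt}\int\Phi+\frac1c\int\omega|\nabla Y|^2\le-\int\nabla\omega\cdot(Y\cdot\nabla)Y\\
+c\int\Bigl(\omega(e+N^2)+|\nabla\omega||Y|N+\frac{\Phi_u^2}{\omega}\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Formally, $\partial^\bullet\nabla u=\nabla\partial^\bullet u+O(|\nabla u|)$ and \eqref{e} give $\partial^\bullet e=Y\cdot\nabla\partial^\bullet u+O(N|\partial^\bullet u|+e)$. Since $\omega Y$ is tangent to the boundary, this leads to
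\begin{equation}\label{chain}
\frac d{dt}\int\Phi\le-\int\partial^\bullet u\,\dv(\omega Y)+c\int\bigl((\omega N+|\Phi_u|)|\partial^\bullet u|+\omega e\bigr).
\end{equation}
To justify \eqref{chain}, pull back to $\Omega_0^\ep$ and take a backward difference $\Delta_h$ in time, changing the gradient argument first. As $\Phi$ is convex in $\nabla u$, this change contributes at most $\int\omega Y\cdot\nabla\Delta_hu=-\int\Delta_hu\,\dv(\omega Y)$, and $h^{-1}\Delta_hu\to\partial^\bullet u$ in $L^2$. The difference quotients in the arguments $u$ and $t$ converge in $L^1$ by Vitali's theorem. In case (C) we use here $e/U\in L^2$ and $|U_1^{-\theta}-U_2^{-\theta}|\le\ep^{-\theta}|U_1-U_2|/U_2$.

Now insert $\partial^\bullet u=\dv Y+O(N)$ and apply Lemma \ref{reilly} with $Z=\omega Y$. We have
\[
\tr(\nabla Y\nabla Z)=\omega\tr(\nabla Y\nabla Y)+\nabla\omega\cdot(Y\cdot\nabla)Y,
\]
so \eqref{trace} and Young's inequality finish the proof.
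\end{proof}

\subsection{Proof of Proposition \ref{reg}}

\emph{Step 1: $p>2$.} Testing with $u$ and using \eqref{e} and $p'<2$ gives $\sup_t\|u\|_2^2+\iint e\le c$. We have $N^2\lesssim|Y|^2+1+e+|f^\ep|^2$ and $|Y|\lesssim1+e$. Ehrling's inequality reads $\|Y\|_2^2\le\delta\|\nabla Y\|_2^2+c_\delta\|Y\|_1^2$. Case (A) of Lemma \ref{main} therefore gives
\[
\frac d{dt}\int e+\frac1c\int|\nabla Y|^2\lesssim\Bigl(1+\int e\Bigr)^2+\|f^\ep\|_2^2.
\]
At $t=0$ we have $\int e\le c$ by \eqref{H2}. Since $\iint e\le c$, Gronwall's lemma yields
\begin{equation}\label{step1}
\sup_t\int e+\iint(|\nabla Y|^2+N^2)\le c.
\end{equation}

\emph{Step 2: $p\le2$.} Use case (B). By Lemma \ref{bdd}, $N\lesssim\lambda$. Since $(Y\cdot\nabla)Y=\mathbf{S}\nabla^2u\,Y+O(\lambda|Y|)$, it follows from \eqref{sing} and \eqref{grade} that
\[
\nabla\omega\cdot(Y\cdot\nabla)Y\ge\omega'\,(\nabla^2u\,Y)\cdot\mathbf{S}(\nabla^2u\,Y)-c\,\omega\lambda(|\nabla Y|+\lambda).
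\]
The first term on the right is nonnegative. By Lemma \ref{main} and \eqref{gradom},
\begin{equation}\label{step2}
\frac d{dt}\int\Phi+\frac1c\int\omega|\nabla Y|^2\lesssim\int\omega\lambda^2.
\end{equation}
For almost every $t$ we have $u\in L^\infty\cap H^2\subset W^{1,4}$, so we may integrate by parts:
\[
\int\omega e\,Y\cdot\nabla u=-\int u\dv(\omega eY)\lesssim\int\omega e(|\nabla Y|+\lambda).
\]
With \eqref{e} this gives $\int\omega e^2\lesssim\int\omega(|\nabla Y|^2+\lambda^2)$. Since $\lambda^2\lesssim e^{2/p}$ and $2/p<2$, we have $\omega\lambda^2\le\delta\omega e^2+c_\delta$. Consequently $\int\omega\lambda^2\le\delta\int\omega|\nabla Y|^2+c_\delta$. Insert this in \eqref{step2}, integrate, and let $L\to\infty$. As $e\le c$ at $t=0$ and $\lambda\lesssim e$, we obtain \eqref{reg1}.

\emph{Step 3: $p>2$ and nonnegative data.} Use case (C). By Lemma \ref{main} and \eqref{gradom},
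\[
\frac d{dt}\int\omega e+\frac1c\int\omega|\nabla Y|^2\lesssim\int\omega(e+N^2)+\theta^2\int\omega\frac{e^2}{U^2}.
\]
Fix $\theta\le(p-2)/(p-1)^2$ so small that Lemma \ref{interp} absorbs the last term. After multiplying by $t$ and integrating, we see that \eqref{reg3} follows from
\begin{equation}\label{step3}
\iint\omega(e+N^2)\le c.
\end{equation}
On $\{u>1\}$ this is contained in \eqref{step1}. On $\{u\le1\}$ we have $e+N^2\lesssim e^{2/p}+e^{2/p'}+|f^\ep|^2$, because $\kappa(s)$ lies between $1$ and $s^{p-2}$. Since $\theta\le2/p$, we have there
\[
\omega(e^{2/p}+e^{2/p'})\lesssim1+e^2/U^2.
\]
The integral of the right side is bounded by \eqref{step1} and Lemma \ref{interp} with $\theta=0$. Distinguishing whether $(f^\ep)^{p-2}\ge\omega$ or not, we also get
\[
\omega|f^\ep|^2\le|f^\ep|^p+f^\ep(1+U^{1-p'}).
\]
Finally, testing the equation with $U^{1-p'}$ gives
\[
\iint f^\ep U^{1-p'}=\iint U^{1-p'}(\partial^\bullet u+u\dv\bv)-(p'-1)\iint U^{-p'}Y\cdot\nabla u\le c.
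\]
Here we used the transport formula for $U^{2-p'}$ and the bound $-U^{-p'}Y\cdot\nabla u\lesssim U^{-p'}\Pi(u)\lesssim1+u$. This proves \eqref{step3}.

\emph{Step 4: $\mu\to0$ for fixed $\ep$.} By Steps 1 and 2 and the equation, the regularized solutions $u_\mu$ satisfy \eqref{reg0}. Along a subsequence, $u_\mu\to u$ weakly in $H^1(Q_T^\ep)$, strongly in $L^2$, and a.e., while $X_\mu\rightharpoonup X$ in $L^2_tH^1$. For $0\le\phi\in C_c^\infty(Q_T^\ep)$,
\[
\iint\phi X_\mu\cdot\nabla u_\mu=-\iint u_\mu\dv(\phi X_\mu)\to\iint\phi X\cdot\nabla u.
\]
By monotonicity, $(X-a(\xi))\cdot(\nabla u-\xi)\ge0$ a.e. for all $\xi\in\mathbb{R}^n$, so $X=a(\nabla u)$. In particular $\nabla u\in L^p$, and $u$ is a weak solution. Lower semicontinuity gives \eqref{reg0} and \eqref{reg3}, and the proof of Lemma \ref{bdd} applies to $u$.

If $p\le2$, then $a_\mu(\nabla u)\to a(\nabla u)$ in $L^2$, and so
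\[
\iint\phi\,\frac{|\nabla u_\mu-\nabla u|^2}{(1+|\nabla u_\mu|+|\nabla u|)^{2-p}}\lesssim\iint\phi\,(X_\mu-a_\mu(\nabla u))\cdot(\nabla u_\mu-\nabla u)\to0.
\]
A subsequence of the gradients thus converges a.e., and \eqref{reg1} passes to the limit as well. \qed

\section{Average in the thin direction}\label{Save}
For the solution $u$ of Proposition \ref{reg}, define on $S_T$
\[
v^\ep=\av u,\qquad \bj^\ep=\bP\av X,\qquad \bb^\ep=\bB(\nG v^\ep,V\beta(v^\ep)),\qquad \cR=\av{D(\nabla u,\bb^\ep)}.
\]
From \eqref{ave}, \eqref{reg0}, \eqref{equiv}, and \eqref{young} we get
\begin{gather}
\sup_t\|u-v^\ep\|_2\lesssim\ep,\qquad \|F(\nabla u)-F(\bb^\ep)\|_{2,Q}^2\lesssim\iint_{S_T}\cR,\label{close}\\
|\bj^\ep-\bP a(\bb^\ep)|\,|\bb^\ep-\eta|\le\delta D(\bb^\ep,\eta)+c_\delta\cR\quad\text{for all }\eta\in\mathbb{R}^n.\label{defect}
\end{gather}

\begin{lemma}\label{Laveq}
There is a function $h^\ep$ with $\|h^\ep\|_{L^2(S_T)}\lesssim\ep$ such that
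\begin{equation}\label{aveq}
\partial^\circ v^\ep+\sigma v^\ep=g^{-1}\dv_\Gamma(g\bj^\ep)+\av{f^\ep}+h^\ep.
\end{equation}
\end{lemma}

\begin{proof}
For a function $\eta$ on $\Gamma_t$ we have $\int\bar\eta\dv Y=-\int Y\cdot\nabla\bar\eta$ and $\nabla\bar\eta=(\mathbf{I}-d\mathbf{W})^{-1}\nG\eta$. Hence
\[
g\av{J\dv Y}=\dv_\Gamma\bigl(g\av{J\bP(\mathbf{I}-d\mathbf{W})^{-1}Y}\bigr).
\]
The field averaged on the right is $\bP X+\ep(\mathbf{M}X+\beta(u)\mathbf{m})$, where $\mathbf{M}$ and $\mathbf{m}$ are functions of $(y,z,t)$ that are uniformly bounded together with their $y$-derivatives. Therefore $\av{\dv Y}=g^{-1}\dv_\Gamma(g\bj^\ep)+O(\ep\av G)$. Now average \eqref{thin2} and use \eqref{ave} and \eqref{reg0}.
\end{proof}

\begin{proposition}\label{Pdef}
We have $\iint_{S_T}\cR\lesssim\ep^{\min\{2,p'\}}$. If $p>2$ and $u_0^\ep,f^\ep\ge0$, then for some $\vartheta\in(0,1)$ independent of $\ep$,
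\begin{equation}\label{wdef}
\iint_{S_T}(v^\ep+\ep)^{-\vartheta}\cR\lesssim\ep^{p'}.
\end{equation}
\end{proposition}

\begin{proof}
Work on a normal segment along which $u$ and $X$ are absolutely continuous, and let $\xi$ be a value of $\nabla u$ on it. Split $D(\xi,\bb^\ep)$ into its tangential and normal parts. By \eqref{equiv} and \eqref{young},
\[
D(\xi,\bb^\ep)\lesssim\varphi_\xi(|\bP\xi-\nG v^\ep|)+\psi_\xi(|a(\xi)\cdot\bn+V\beta(v^\ep)|).
\]
At $z=0$ we have $Y\cdot\bn^\ep=0$ and $\bn^\ep=-\bn+O(\ep)$. Together with \eqref{ave}, this gives
\begin{align*}
|\bP\xi-\nG v^\ep|&\lesssim\sup_z|\xi-\nabla u|+\ep|\xi|,\\
|a(\xi)\cdot\bn+V\beta(v^\ep)|&\lesssim\sup_z|a(\xi)-X|+\ep|a(\xi)|+\ep\av{|u|+|\nabla u|}.
\end{align*}
By the doubling property and \eqref{equiv},
\[
D(\xi,\bb^\ep)\lesssim\sup_zD(\xi,\nabla u)+\ep^2|\xi|^p+\psi_\xi\bigl(\ep\av{|u|+|\nabla u|}\bigr).
\]

If $p\le2$, then $F(\nabla u)=|X|^{(p'-2)/2}X$ is a $C^1$ function of $X$. The first term on the right is thus at most $c(\osc F(\nabla u))^2\lesssim\ep^2\av{\lambda^{2-p}|\nabla X|^2}$. Hence $\cR\lesssim\ep^2\av{\lambda^{2-p}|\nabla X|^2+\lambda^{p'}}$, and \eqref{reg1} applies.

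If $p>2$, then $\psi_\xi(s)\le s^{p'}$, and the first term is at most $c(\osc X)^{p'}$. Hence $\cR\lesssim\ep^{p'}\av{G^{p'}}$, and \eqref{reg0} applies.

For nonnegative data, \eqref{ave} gives $U=u+\ep\lesssim(v^\ep+\ep)\av\lambda$. With $s=(2-p')/6$ and $\vartheta=s\theta$, it follows that
\[
(v^\ep+\ep)^{-\vartheta}G^{p'}\lesssim(tU^{-\theta}G^2)^s\,(G^2)^{p'/2-s}\,(t^{-1/2})^{2s}\,(\av\lambda^2)^{\vartheta/2}.
\]
The four functions in parentheses have bounded integrals by Proposition \ref{reg}. Their exponents are positive and add up to less than $1$. H\"older's inequality gives \eqref{wdef}.
\end{proof}

\section{Difference estimates}\label{Sdiff}

\subsection{Proof of Theorem \ref{T1}}
After doubling $K$, we may assume that $\bar v_0$ and $\bar f$ also satisfy \eqref{H1}.

We first remove the truncation. Apply \eqref{A2} and \eqref{defect} with $\eta=\bB(0,V\beta(v^\ep))$ to get $\bj^\ep\cdot\nG v^\ep\ge-c\cR$. Testing \eqref{aveq} with $\pm(\pm v^\ep-K\exp(\tau t))_+$ and using Proposition \ref{Pdef}, we find
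\[
\sup_t\bigl\|(|v^\ep|-K\exp(\tau t))_+\bigr\|_{L^2(\Gamma_t)}\lesssim\ep.
\]
With \eqref{close} this gives $m(K+1)\lesssim\ep^2$. By \eqref{reg2}, $|u|\le M$ for small $\ep$. Thus $u=u^\ep$ solves \eqref{thin}, and $\beta(v^\ep)=v^\ep$.

Next take two thicknesses $\ep_1,\ep_2$ and two sets of data satisfying \eqref{H1}. Denote the averaged quantities by $v_i,\bj_i,\bb_i,\cR_i$, and put $w=v_1-v_2$. By \eqref{A2}, \eqref{defect}, and $|\nG w|\le|\bb_1-\bb_2|$,
\[
(\bj_1-\bj_2)\cdot\nG w\ge\tfrac12D(\bb_1,\bb_2)-c(\cR_1+\cR_2)-c|w||\bb_1-\bb_2|.
\]
Choose $r<2$ so close to $2$ that $W^{1,r}(\Gamma_t)$ embeds compactly in $L^{r'}(\Gamma_t)$. By \eqref{reg1}, the $\bb_i$ are bounded in every $L^k(\Gamma_t)$ with $k<\infty$, uniformly in $t$. H\"older's inequality and \eqref{equiv} therefore give $\|\bb_1-\bb_2\|_{L^r}^2\lesssim\int_{\Gamma_t}D(\bb_1,\bb_2)$. By Ehrling's inequality,
\[
\int_{\Gamma_t}|w||\bb_1-\bb_2|\le\|w\|_{L^{r'}}\|\bb_1-\bb_2\|_{L^r}\le\delta\int_{\Gamma_t}D(\bb_1,\bb_2)+c_\delta\|w\|_{L^2}^2.
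\]
Test the difference of the equations \eqref{aveq} with $w$. Gronwall's lemma yields
\begin{equation}\label{cauchy}
\sup_t\|w\|_{L^2(\Gamma_t)}+\|F(\bb_1)-F(\bb_2)\|_{L^2(S_T)}\lesssim\ep_1+\ep_2+I,
\end{equation}
where $I$ is the $L^2$-distance between the averaged data.

For the data $\bar v_0,\bar f$ we have $I=0$. So $v^\ep$ converges in $C_tL^2$ to a bounded function $v$, and $\bb^\ep$ converges in $L^p$ to $\bb=\bB(\nG v,Vv)$. Since $p'\ge2$, \eqref{equiv} gives $|\bj^\ep-\bP a(\bb^\ep)|^{p'}\lesssim\cR$. Hence $\bj^\ep\to A(\nG v,Vv)$ in $L^{p'}$, and $v$ is a weak solution of \eqref{lim2}. Uniqueness follows from Lemma \ref{contr}. Finally, take $\bar v_0,\bar f$ as the second set of data in \eqref{cauchy}, let $\ep_2\to0$, and use \eqref{close}. \qed

\subsection{Proof of Theorem \ref{T2} (b) and (c)}
Let $w=v^\ep-v$ and $A=A(\nG v,Vv)$. By \eqref{A2}, \eqref{defect}, and \eqref{young},
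\begin{equation}\label{mono}
(\bj^\ep-A)\cdot\nG w\ge\tfrac12D(\bb^\ep,\bb)-c\cR-c\,\psi_\bb(|Vw|).
\end{equation}
Fix a smooth convex function $\Lambda$ with $\Lambda(s)=|s|$ for $|s|\ge1$. Test the difference of \eqref{aveq} and \eqref{lim2} with $\Lambda'(w/\ep)$. The flux term is supported in $\{|w|\le\ep\}$, where $\psi_\bb(|Vw|)\lesssim\ep^{p'}$. By Proposition \ref{Pdef},
\[
\sup_t\|w\|_{L^1(\Gamma_t)}\lesssim I_1+\ep+\ep^{p'-1}.
\]
With \eqref{close}, this is the first estimate in (b). Testing with $w$ instead gives
\[
\frac d{dt}\int_{\Gamma_t}gw^2+\int_{\Gamma_t}gD(\bb^\ep,\bb)\lesssim\int_{\Gamma_t}\bigl(w^2+\cR+|\av{f^\ep}-f+h^\ep|^2+\psi_\bb(|Vw|)\bigr).
\]
In general $\psi_\bb(|Vw|)\lesssim|w|+w^2$. In case (c), Lemma \ref{contr} bounds $v$ from below. Since $|\bb|^{p-1}\ge|V|v$, we then have $\psi_\bb(|Vw|)\le|V|^{p'}v^{p'-2}w^2\le c_kw^2$. Gronwall's lemma and \eqref{close} give the remaining claims. \qed

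\subsection{Proof of Theorem \ref{T2} (a)}\label{SSnonneg}
Let $\gamma_0=\ep^{p'/2}\in[\ep,1/2]$. By Lemma \ref{contr}, it suffices to treat the data
\[
v_0=\av{u_0^\ep}+2\gamma_0\exp(\tau T),\qquad f=\av{f^\ep}\ge0,
\]
for which $v\ge2\gamma_0$. Let $\vartheta$ be as in \eqref{wdef}, and write $\xi=\nG v$ and $A=A(\xi,Vv)$. Testing \eqref{lim2} with $\vartheta v^{\vartheta-1}$ gives
\[
\frac d{dt}\int_{\Gamma_t}gv^\vartheta=\int_{\Gamma_t}g\bigl(\vartheta(1-\vartheta)v^{\vartheta-2}A\cdot\xi+\vartheta v^{\vartheta-1}f+(1-\vartheta)\sigma v^\vartheta\bigr).
\]
The mass of $v$ is bounded, so
\begin{equation}\label{entropy}
\sup_t\int_{\Gamma_t}v^\vartheta+\iint_{S_T}\bigl(v^{\vartheta-2}A\cdot\xi+v^{\vartheta-1}f\bigr)\le c.
\end{equation}
All terms here are nonnegative.

With $w=v^\ep-v$, define
\[
\gamma=\gamma(v)=\gamma_0v^\vartheta,\qquad \kappa=\frac\gamma v\le\frac12,\qquad s=\frac w\gamma,\qquad \rho=s\gamma'(v).
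\]
The function $\Lambda_0(s)=\Lambda(s)-s\Lambda'(s)$ is bounded. The partial derivatives of $\gamma\Lambda(s)$ in $w$ and $v$ are $\Lambda'(s)$ and $\gamma'\Lambda_0(s)$. Moreover $\Lambda_0'=-s\Lambda''$ and $\gamma\nG s=\nG v^\ep-(1+\rho)\xi$. The chain rule gives
\begin{multline}\label{rel}
\frac d{dt}\int_{\Gamma_t}g\gamma\Lambda(s)=-\int_{\Gamma_t}g\frac{\Lambda''(s)}\gamma\,\Xi+\int_{\Gamma_t}g\Lambda'(s)h^\ep\\
+\int_{\Gamma_t}g\Lambda_0(s)\bigl(\gamma'f-\gamma''A\cdot\xi+\sigma(\gamma-v\gamma')\bigr),
\end{multline}
where $\Xi=(\bj^\ep-(1+\rho)A)\cdot(\nG v^\ep-(1+\rho)\xi)$. We claim that
\begin{equation}\label{claim}
\Xi\ge-c\cR-c\kappa^2A\cdot\xi\quad\text{on }\{|s|\le1\}.
\end{equation}
On this set, both $1+\rho$ and $v^\ep/v$ lie in $[1-\kappa,1+\kappa]$. Put $\hat\bb=\bB((1+\rho)\xi,Vv^\ep)$. By \eqref{A1} and $p>2$, we have $(1-\kappa)|\bb|\le|\hat\bb|\le(1+\kappa)|\bb|$. Therefore
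\[
|\bP a(\hat\bb)-(1+\rho)A|\lesssim\kappa|A|.
\]
The vectors $a(\bb^\ep)$ and $a(\hat\bb)$ have the same normal component. Hence
\[
\Xi\ge D(\bb^\ep,\hat\bb)-\bigl(|\bj^\ep-\bP a(\bb^\ep)|+c\kappa|A|\bigr)|\bb^\ep-\hat\bb|\ge-c\cR-c\,\psi_{\hat\bb}(\kappa|A|)
\]
by \eqref{defect} and \eqref{young}. If $A\ne0$, then $\psi_{\hat\bb}(\kappa|A|)\le|\hat\bb|^{2-p}\kappa^2|A|^2\lesssim\kappa^2A\cdot\xi$. This proves \eqref{claim}.

On $\{|s|\le1\}$ we also have $v^\ep+\ep\le2v$. Integrate \eqref{rel} and use $|w|\le\gamma\Lambda(s)\le|w|+\gamma$. We obtain
\[
\sup_t\|w\|_{L^1(\Gamma_t)}\lesssim\gamma_0+\frac1{\gamma_0}\iint_{S_T}\frac{\cR}{(v^\ep+\ep)^\vartheta}+\gamma_0\iint_{S_T}\bigl(v^{\vartheta-2}A\cdot\xi+v^{\vartheta-1}f+v^\vartheta\bigr).
\]
By \eqref{wdef} and \eqref{entropy}, the right side is at most $c\gamma_0$. The result follows from \eqref{close}. \qed

\section{Optimality of the rates}\label{Sopt}

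\subsection{Proof of Theorem \ref{T3} (a)}
Integration by parts in $z$ gives
\[
\ep^{-1}\av{(2z-1)(u^\ep-\bar v)}=g\av{z(1-z)\,\bn\cdot\nabla u^\ep}.
\]
Since $E_2\to0$, the right side tends to $g\zeta/6$ in $L^1(S_T)$. This limit is nonzero wherever $Vv\ne0$. \qed

\subsection{Proof of Theorem \ref{T3} (b)}
Here $V=\sigma=0$ and $\bv=\ep\bn$, and the limit equation is $\partial_tv=\Delta_pv+f$ with $\Delta_p=\dv_\Gamma a(\nG\,\cdot\,)$. Call $\phi\in C^1(\Gamma_0)$ admissible if $\Delta_p\phi$ is continuous and
\[
[\phi]:=\sup\bigl(|\phi|+|\nG\phi|+|\Delta_p\phi|\bigr)\le\tfrac12.
\]
For $v_0=1+\phi$ and $f=1-\Delta_p\phi$, the solution is $v=1+t+\phi$. Put $m=\ep^{1/(p-1)}$, so that $\ep^{p'}=m^p$. Theorem \ref{T2} (c) and Ehrling's inequality give, uniformly in admissible $\phi$,
\begin{equation}\label{upper}
\sup_t\|u^\ep-\bar v\|_2\lesssim m^{p/2},\qquad \|\nabla(u^\ep-\bar v)\|_{p,Q}\lesssim m,\qquad \|u^\ep-\bar v\|_{p,Q}=o(m).
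\end{equation}

Fix a coordinate ball $O\subset\Gamma_0$ with coordinates $y$. Take nonnegative $\chi_0,\chi\in C_c^\infty(O)$ with $\chi_0\not\equiv0$ and $\chi=1$ on the support of $\chi_0$. For a constant $L\ge1$ to be chosen, set
\[
N=Lm^{1-p/2},\qquad \alpha=N^{-p/(p-2)}=L^{-p/(p-2)}m^{p/2},\qquad \phi_{O,\ep}=\alpha\chi_0\sin(Ny_1).
\]
Below, constants depend on $O$ but not on $L$, and $o(\cdot)$ refers to $\ep\to0$ with $L$ fixed. We have $|\nG\phi_{O,\ep}|\lesssim\alpha N\le m$ and $|\Delta_p\phi_{O,\ep}|\lesssim(\alpha N)^{p-2}\alpha N^2=\alpha$.

Let $\phi$ be any admissible function that equals $\phi_{O,\ep}$ on $O$. Define
\[
u^*=1+t-m(1+t)^{1/(p-1)}(d-\ep t),\qquad w=u^\ep-u^*.
\]
Then $a(\nabla u^*)=-(1+t)\bv$ and $\partial^\bullet u^*=1+O(\ep m)$. The total flux is
\[
Y=a(\nabla u^\ep)-a(\nabla u^*)+\ep(u^\ep-1-t)\bn.
\]
On the part of $Q_T^\ep$ lying over $O$, \eqref{upper} gives
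\[
\sup_t\|w\|_2\lesssim m^{p/2},\qquad \|\nabla w\|_{p,Q}\lesssim m,\qquad \|w\|_{p,Q}=o(m),\qquad \|Y\|_{p',Q}\lesssim m^{p-1}.
\]
Test the equation for $w$ with $\bar\chi w$. The integrals of $wY\cdot\nabla\bar\chi$ and of $\ep\bar\chi(u^\ep-1-t)\bn\cdot\nabla w$ are $o(m^p)$. Over $O$, the initial value and the source $f-\partial^\bullet u^*-u^\ep\dv\bv$ are $O(\alpha+\ep)$ in $L^2$, and $\ep^2=o(m^p)$. Since $|\nabla u^*|\ge m$, Gronwall's lemma yields
\[
m^{p-2}\iint\bar\chi|\nabla w|^2\lesssim\iint\bar\chi D(\nabla u^\ep,\nabla u^*)\lesssim\alpha^2+o(m^p).
\]
Integrating by parts in $y_1$, we deduce
\[
\int_0^T\Bigl|\int_O\av w\chi_0\sin(Ny_1)\,dy\Bigr|dt\lesssim\frac{m^{1-p/2}\alpha+o(m)}N=\frac\alpha L+o(m^{p/2}).
\]
On the other hand, $v^\ep-v=\av w-\phi+O(\ep m)$, and $\int_O\phi\chi_0\sin(Ny_1)\,dy\simeq\alpha$ for small $\ep$. Choosing $L$ large, we conclude that $E_1\ge c_O\ep^{p'/2}$ for all small $\ep$. The constant $c_O>0$ and the threshold for $\ep$ do not depend on the values of $\phi$ outside $O$.

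Now take disjoint balls $O_k$, $k\ge1$. Choose $\ep_k\to0$ so small that this lower bound applies on $O_k$, that $[\phi_{O_k,\ep_k}]\le2^{-k-1}$, and that $k\rho(\ep_k)\le c_{O_k}\ep_k^{p'/2}$. Then $\phi=\sum_k\phi_{O_k,\ep_k}$ is admissible, and $E_1\ge k\rho(\ep_k)$ at $\ep=\ep_k$. \qed

\subsection{Proof of Theorem \ref{T3} (c)}
We use a sawtooth profile as a ratchet, which lets a flux error of size $\ep$ accumulate over time.

Here $V=1$ and $\sigma=1/R$ with $R=1+t$. We identify tangent vectors with numbers and write $\bB(\xi,s)=(\xi,Z(\xi,s))$. Away from the origin, $A$ and $Z$ are smooth. By \eqref{A1} and \eqref{A3}, $A_\xi\ge|\bB|^{p-2}$ and $|A_s|\le c$, and $A_s$ has the sign of $\xi$ when $s>0$.

\emph{Step 1: the profile.} Choose a smooth $2\pi$-periodic function $P\ge1$, equal to $1$ near $0$, with
\begin{equation}\label{ratchet}
\int_0^{2\pi}\frac{A_s}{A_\xi}(P',P)\,dx<0.
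\end{equation}
It suffices to let $P$ fall from $2$ to $1$ in a fixed way and rise from $1$ to $2$ on a very short interval, because the integrand is bounded independently of $P$. For a large integer $k$, set
\[
q=\frac{p-1}{p-2},\qquad N=2^{2^k},\qquad L=2\pi4^k,\qquad \ep=N^{-1-q},\qquad \lambda=\Bigl(\frac RN\Bigr)^q,\qquad \eta=\frac{\ep N}R.
\]
Thus $L\simeq|\log\ep|^2$, $\lambda\simeq\eta\simeq N^{-q}=\ep^{(p-1)/(2p-3)}$, and $\lambda N/R=\lambda^{1/(p-1)}$.

Let $\Psi=P$ on $[2\pi,L]$. On $[0,2\pi]$ let $\Psi$ be a fixed smooth nondecreasing function, equal to $x$ near $0$ and to $1$ near $2\pi$. Fix a nonzero smooth $\chi\le0$ supported in $\{0<x<2\pi,\ \Psi'>0\}$. Extend $\Psi$ and $\chi$ from $[0,L]$ so that they are odd about $0$ and even about $L$. We take $x$ to be $N$ times the polar angle. This is consistent because $2\pi N$ is a multiple of the period $4L$. The curve $(\Psi',\Psi)$ stays in a fixed compact set that does not contain the origin. Denote the values of $A,Z,\bB$ along it by $A_0,Z_0,\bB_0$.

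\emph{Step 2: the thin-domain solution.} Let $h_0,h_1$ be polynomials on $[0,1]$ with mean zero, $h_i(j)=0$, and $h_i'(j)=\delta_{ij}$ for $i,j\in\{0,1\}$. At the radius $r=R+\ep z$, put $u^\ep=\lambda(\Psi+\eta\Theta)$, where
\[
\Theta=\Bigl(z-\frac12\Bigr)Z_0-\frac{\chi}{2N}\cos\pi z+\sum_{i=0,1}\theta_i(x,t)h_i(z).
\]
In the polar frame,
\[
a(\nabla u^\ep)=\lambda\,a\Bigl(\frac Rr(\Psi'+\eta\Theta_x),\,\Theta_z\Bigr).
\]
The boundary condition at $z=i$ is $Z_0+\theta_i=Z(\frac Rr(\Psi'+\eta\Theta_x),\Psi+\eta\Theta)$. Its right side does not involve $\theta_0$ or $\theta_1$. So it defines $\theta_i$, which is $O(\eta)$ together with its derivatives.

Define $u_0^\ep$ and $f^\ep$ by \eqref{thin}. Since $\Theta_{zz}=O(1/N)$, we have $|\nabla a(\nabla u^\ep)|\lesssim\lambda N+\lambda/(N\ep)\lesssim1$. The functions $u^\ep$, $\nabla u^\ep$, and $\partial^\bullet u^\ep$ are also bounded, so \eqref{H1} holds. Moreover $v^\ep=\lambda\Psi$. Taylor expansion gives, in $C^1$ with respect to $x$,
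\[
\bj^\ep=\lambda\bigl(A_0+\chi_1/N+O(N^{-q}+N^{-2})\bigr),\qquad \chi_1=(p-2)|\bB_0|^{p-4}\Psi'Z_0\chi.
\]
On $[0,L]$, the function $\chi_1$ is nonnegative, nonzero, and independent of $k$.

Let $v=\lambda(\Psi+w)$ solve \eqref{lim2} with $v_0=v^\ep(0)$ and the source
\[
\tilde f=\partial^\circ v^\ep+\sigma v^\ep-\dv_\Gamma\bigl(\lambda(A_0+\chi_1/N)\bigr).
\]
By Lemma \ref{Laveq}, $\|\tilde f-\av{f^\ep}\|_{L^1}\lesssim\ep+\lambda(N^{1-q}+N^{-1})=o(N^{-q}/L)$. By Lemma \ref{contr}, replacing $\tilde f$ by $\av{f^\ep}$ changes $v$ by $o(N^{-q}/L)$ in $L^1$. It therefore suffices to prove $\|v-v^\ep\|_{L^1(\Gamma_T)}\gtrsim N^{-q}/L$. By uniqueness, $w$ is odd about $0$ and even about $L$, so we must show
\begin{equation}\label{goal}
\int_0^L|w(x,T)|\,dx\gtrsim1.
\end{equation}
The function $w$ vanishes at $t=0$ and satisfies
\[
Rw_t+(q+1)w=\partial_x\mathcal{J}[w],\qquad \mathcal{J}[w]=N\bigl(A(\Psi'+w_x,\Psi+w)-A_0\bigr)-\chi_1.
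\]

\emph{Step 3: a subsolution.} For small $\phi$ and $j$, the relation $A(\Psi'+\phi_x,\Psi+\phi)-A_0=j$ can be solved as $\phi_x=\alpha_0\phi+\alpha_1j$. Here the $\alpha_i$ are smooth in $(x,\phi,j)$, $\alpha_1\simeq1$, and $\alpha_0$ is close to $-(A_s/A_\xi)(\Psi',\Psi)$. By \eqref{ratchet} there is $\varrho>0$ such that, while $\phi$ and $j$ stay small,
\[
\int_x^y\alpha_0\ge\varrho(y-x)-c\qquad\text{for }0\le x\le y\le L.
\]
Let $E(x)=\exp(-\varrho(L-x))$ and $\ell=C_1\kappa(1-E)$. The constant $C_1$ will be large and $\kappa\in(0,1/C_1)$ small. Define $\phi(x,t)$ by the terminal value problem
\[
\mathcal{J}[\phi]=-\ell,\qquad \phi(L,t)=\kappa t.
\]
Then
\begin{equation}\label{duhamel}
\phi(x,t)=\kappa t\exp\Bigl(-\int_x^L\alpha_0\Bigr)-\frac1N\int_x^L\exp\Bigl(-\int_x^y\alpha_0\Bigr)\alpha_1(\chi_1-\ell)\,dy.
\end{equation}
For small $\kappa$ and large $N$, a continuation argument shows that $\phi$ exists on $[0,L]$ and $|\phi|\le c\kappa E+c/N$. The linearized equation gives $|\phi_t|\le c\kappa E$ in the same way. These constants do not depend on $C_1$. Since $\partial_x\mathcal{J}[\phi]=\varrho C_1\kappa E$, we can fix $C_1$ so that
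\[
R\phi_t+(q+1)\phi\le\partial_x\mathcal{J}[\phi]+c/N.
\]
By \eqref{duhamel},
\[
\phi(0,t)\le c\exp(-\varrho L)-(c^{-1}-cC_1\kappa)/N.
\]
This is negative for a small fixed $\kappa$ and large $N$, because $L\simeq(\log N)^2$. Also $\mathcal{J}[\phi]=0$ at $x=L$, and $|\phi(\cdot,0)|\le c/N$.

By its symmetries, $w$ vanishes at $x=0$ and has zero flux at $x=L$. The proof of Lemma \ref{contr} therefore applies on $(0,L)$ and gives
\[
\int_0^L(\phi-w)_+(x,T)\,dx\lesssim L/N\to0.
\]
By \eqref{duhamel}, $\phi(\cdot,T)\gtrsim\kappa$ on $[L-1,L]$. This proves \eqref{goal}. \qed

\section{Conclusion}\label{Scon}
The system \eqref{lim} is the thin-film limit of \eqref{thin} for every $1<p<\infty$. For nonnegative data satisfying \eqref{H1} or \eqref{H2}, the $L^1$-error has the optimal order $\ep^{\min\{1,p'/2\}}$. For $p\le2$ the sign of the data plays no role. For $p>2$ it does: the best exponent valid for all signs and geometries lies between $1/(p-1)$ and $(p-1)/(2p-3)$, and its value remains open. Our counterexample uses a sign-changing source. It is also open whether the rate $\ep^{p'/2}$ holds for sign-changing initial data when $f^\ep=0$.

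\end{document}
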